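\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\N{{\bf N}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\C{{\bf C}}\def\F{{\bf F}}
\def\Lm{\Lambda}\def\sg{\sigma}\def\hi{\hat{i}}
\def\hb{\hfill\vrule height0.18cm width0.14cm\medskip}
\title{Index recurrence, localization and two closed geodesics on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We give a shorter proof of the theorem of Duan and Long that every compact simply connected Finsler $4$-manifold carries two distinct closed geodesics. For reversible metrics, Riemannian ones included, it needs only classical Morse theory, localization for a cyclic group and a parity count. For irreversible metrics, one identity between Morse inequalities replaces their theory of index growth and their case analysis. The proof is not independent in one case: when the metric is irreversible and the geodesic is rational, it uses, as theirs does, a published periodicity theorem which is not reproved here. We also show how much of that case follows without this theorem.}
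\end{abstract}

\section{Introduction and main results}

How many closed geodesics a compact manifold must carry is one of the oldest questions of global variational theory. Lyusternik and Fet \cite{LyF} showed that there is always one. On most simply connected manifolds there are infinitely many, by two classical results.

{\bf Theorem A.} (Gromoll and Meyer \cite{GrM}; \cite{Mat} for Finsler metrics) {\it A compact simply connected Finsler manifold with finitely many prime closed geodesics has a free loop space with bounded rational Betti numbers.}

{\bf Theorem B.} (Vigu\'e-Poirrier and Sullivan \cite{ViS}) {\it If these Betti numbers are bounded, then for some $d\ge2$ and $h\ge1$,}
\begin{equation} H^*(M;\Q)\cong\Q[x]/(x^{h+1}),\qquad \deg x=d. \label{1.1}\end{equation}

On manifolds satisfying (\ref{1.1}) even a second closed geodesic is hard to find. Riemannian $2$-spheres have infinitely many \cite{Ban,Fra}, but Katok's irreversible metrics on spheres have finitely many \cite{Kat}. Two were found on Finsler $2$-spheres by Bangert and Long \cite{BaL}, in dimension $3$ by Long and Duan \cite{LoD}, and in dimension $4$ by Duan and Long \cite{DuL1}. The preprint \cite{DuL2} treats all dimensions by extending Theorem C below to irrational geodesics. The recent preprints \cite{OAI,CDZ} obtain infinitely many for Riemannian metrics on the standard simply connected compact rank one symmetric spaces, by much longer arguments.

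A closed geodesic $c$ is {\bf prime} if it is not an iterate $\gamma^m(t)=\gamma(mt)$ with $m\ge2$. Prime closed geodesics are {\bf distinct} if they do not differ by a shift of the parameter, and {\bf geometrically distinct} if they do not differ by a shift or a reversal. For reversible metrics we always count in the second sense. We call $c$ {\bf completely non-degenerate} if all $c^m$ are non-degenerate. Following \cite{LoD}, we call $c$ {\bf rational} if the basic normal form of its linearized Poincar\'e map contains no rotation by an irrational multiple of $\pi$ (cf. Lemma 3.1).

Let $\Lm$ be the free loop space, $E$ the energy, $\hi$ the mean index of $c$, and $\Lm^t=\{E\le t^2E(c)\}$. The treatment of rational geodesics in \cite{DuL1} rests on the following earlier result.

{\bf Theorem C.} (Long and Duan \cite{LoD}, as quoted in Lemma 4.2, (4.13), (4.14) and Section 6 of \cite{DuL1}) {\it Let $(M,F)$ be compact and simply connected and satisfy (\ref{1.1}). Suppose that its only prime closed geodesic $c$ is rational. Then there is $T\in\N$ such that $\Delta=T\hi$ is a positive even integer and}
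$$ H_{j+\Delta}(\Lm/S^1,\Lm^T/S^1;\Q)\cong H_j(\Lm/S^1,\Lm^0/S^1;\Q),\qquad\forall\,j\in\Z. $$

The next three statements are the main theorems of \cite{DuL1}. Only their proofs are new.

{\bf Theorem 1.1.} {\it If a compact simply connected Finsler manifold has only one prime closed geodesic, then this geodesic is not completely non-degenerate and is not rational.}

{\bf Theorem 1.2.} {\it A compact simply connected irreversible Finsler $4$-manifold has at least two distinct prime closed geodesics.}

{\bf Theorem 1.3.} {\it A compact simply connected reversible Finsler $4$-manifold, in particular a Riemannian one, has at least two geometrically distinct closed geodesics.}

{\bf What depends on Theorem C.} Theorem 1.3, the first assertion of Theorem 1.1, and the irrational case of Theorem 1.2 are proved without it. The second assertion of Theorem 1.1, and hence the rational case of Theorem 1.2, are deduced from it in a few lines. Theorem C is a substantial input, because it concerns the connecting homomorphisms between critical levels and not only the critical modules. We have neither checked its proof nor been able to avoid it. In this respect the present note falls short of an independent proof of Theorems 1.1 and 1.2. Without Theorem C we prove the following.

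{\bf Theorem 1.4.} {\it Suppose that a compact simply connected irreversible Finsler $4$-manifold has only one prime closed geodesic $c$. Then $c$ is rational. Moreover there are integers $m_1<m_2\le m_3$ such that the $S^1$-critical modules of $c^{m_1}$ and $c^{m_3}$ are non-zero in degree $2$, and that of $c^{m_2}$ is non-zero in degree $3$.}

Section 2 collects the Morse theory. Section 3 compares the Morse inequalities in low degrees with those near a recurrent iterate, and Sections 4 and 5 deduce Theorems 1.1 and 1.2. Recurrence of indices goes back to Long and Zhu \cite{LoZ}. Counting critical modules up to a recurrent iterate, with a theorem of Hingston removing the top degree, is the method of \cite{LoD,DuL2}. For the non-degenerate case see also \cite{DLW}.

Section 6 proves Theorem 1.3 and uses only Section 2. We construct a bounded integer which does not decrease when length is multiplied by a prime, and examine it where it is maximal. This scheme is due to \c Cineli, Ginzburg and G\"urel \cite{CGG}, following Shelukhin's use of Smith theory \cite{She}. It is applied to closed geodesics, with the prime $2$ and reflections, in \cite{OAI,CDZ}. We have not seen elsewhere the integer used here, or the parity argument it leads to. Section 7 proves Theorem 1.4.

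Throughout, $\N=\{1,2,\ldots\}$, $\Z_m$ is the subgroup of $S^1$ of order $m$, and $\F_p$ is the field with $p$ elements. We write $H^*_G$ for Borel cohomology and $u$ for the generator of $H^2(BS^1)$. Congruences are modulo $2$.

\section{Critical point theory of closed geodesics}

From now on $(M,F)$ is a compact simply connected Finsler manifold of dimension $n\ge2$ with {\it only one} prime closed geodesic $c$. By Theorems A and B it satisfies (\ref{1.1}), so $n=dh$.

\subsection{Critical modules}

The non-constant critical orbits of $E$ are the circles $S^1\cdot c^m$, together with the different circles $S^1\cdot c^{-m}$ if $F$ is reversible. Hence the equivariant homotopy type of $\Lm^t$ depends only on $\lfloor t\rfloor$. Put
$$ k_j(m)=\dim H^j_{S^1}(\Lm^m,\Lm^{m-1};\Q),\qquad \chi(m)=\sum_j(-1)^jk_j(m). $$
Isotropy groups outside $\Lm^0$ are finite, so the rational Borel cohomology of a pair of sublevels is dual to the homology of the quotient pair. Thus $k_j(m)$ is the dimension of the usual $S^1$-critical module of $c^m$ in degree $j$, doubled in the reversible case.

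Let $U_m$ be the negative disc and $N_m$ the local characteristic manifold at $c^m$. Their dimensions are the index $i(c^m)$ and the nullity $\nu(c^m)$. Set
$$ N_m^-=N_m\cap\{E<E(c^m)\},\qquad X_m=(N_m^-\cup\{c^m\},N_m^-),\qquad Y_m=(U_m,\partial U_m)\times X_m. $$

{\bf Lemma 2.1.} (cf. \cite{Bot}, \cite{GrM}, Sections 6 and 7 of \cite{Rad2}, \cite{BaL})
{\it

(i) With any coefficients, the ordinary and equivariant cohomology of $(\Lm^m,\Lm^{m-1})$ are those of $S^1\times_{\Z_m}Y_m$, taken twice if $F$ is reversible.

(ii) The homology of $X_m$ is finitely generated and lies in degrees $0,\ldots,\nu(c^m)$. If it is non-zero in degree $0$, respectively $\nu(c^m)$, then $c^m$ is a strict local minimum, respectively maximum, of $E|_{N_m}$, and there is no homology in any other degree.

(iii) The generator of $\Z_m$ multiplies the orientation of $U_m$ by $(-1)^{i(c^m)-i(c)}$ and that of $N_m$ by $(-1)^{\nu(c^m)-\nu(c)}$. The parity of $i(c^m)$ depends only on that of $m$.

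(iv) If $l\,|\,m$ and $\nu(c^l)=\nu(c^m)$, then iteration identifies $X_l$ with $X_m$, compatibly with the generators of $\Z_l$ and $\Z_m$.}

Fix an even $L\in\N$ divisible by the orders of all roots of unity which are eigenvalues of the linearized Poincar\'e map $P_c$.

{\bf Lemma 2.2.} {\it (i) $k_j(m)=0$ unless $i(c^m)\le j\le i(c^m)+\nu(c^m)$. If $k_j(m)\ne0$ at the lower end, then $j\equiv i(c)$. If $k_j(m)\neq0$ at the upper end, then $j\equiv i(c)+\nu(c)$.

(ii) The numbers $k_{i(c^m)+j}(m)$ and $\chi(m)$ are $L$-periodic in $m$.

(iii) For every sufficiently large prime $p$ and all $m$ prime to $p$, the module $H^*_{S^1}(\Lm^m,\Lm^{m-1};\F_p)$ has Betti numbers $k_j(m)$ and is annihilated by $u$.}

{\bf Proof.} If $m$ is invertible in the coefficient ring, then the equivariant cohomology of $S^1\times_{\Z_m}Y_m$ is $H^*(Y_m)^{\Z_m}$. The class $u$ acts on it through $H^2(B\Z_m)=0$. Now (i) follows from (ii) and (iii) of Lemma 2.1.

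Since $\nu(c^m)=\dim\ker(P_c^m-I)$, the integer $l=\gcd(m,L)$ satisfies $\nu(c^l)=\nu(c^m)$ and $l\equiv m$. This gives (ii), and shows that only finitely many pairs $X_m$ occur. For large $p$ none of them has $p$-torsion. Then $H^*(Y_m;\Z_{(p)})$ is free and averaging splits off its invariants, which gives (iii). \hb

\subsection{The structure of $H^*_{S^1}(\Lm,\Lm^0)$}

Let $b_j=\dim H^j_{S^1}(\Lm,\Lm^0;\Q)$. Put $D=d(h+1)-2$ if $d$ is even. If $d$ is odd, then $h=1$ and we put $D=d-1$. By Theorem 2.4 and Remark 2.5 of \cite{Rad1},
\begin{equation} (1-z^D)\sum_jb_jz^j=z^{d-1}(1+z^2+\cdots+z^D)(1+z^d+\cdots+z^{d(h-1)}). \label{2.1}\end{equation}
The right side is monic of degree $D+n-1$ and has non-negative coefficients. So $b_j=0$ for $j\equiv n$, and for every $\Delta\in D\N$ the differences $b'_j=b_{j+\Delta}-b_j$ satisfy
\begin{equation} b'_j\ge0\ \ \mbox{for all }j,\qquad b'_{n-1}=1,\qquad b'_j=0\ \ \mbox{for }j\ge n. \label{2.2}\end{equation}

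When $n=4$, the manifold is homotopy equivalent to $S^4$ or $\C P^2$ (cf. \cite{Mil}). For odd $j\ge5$, (\ref{2.1}) then gives
\begin{equation} b_j=1\ \mbox{ for }S^4\mbox{ if }3\nmid j,\qquad b_j=3\ \mbox{ for }\C P^2. \label{2.3}\end{equation}

{\bf Lemma 2.3.} {\it If $n=4$, then $H^q_{S^1}(\Lm,\Lm^0;\Z)=0$ for every even $q$.}

{\bf Proof.} These groups are homotopy invariants of $M$, so we may use the standard metric on $S^4$ or $\C P^2$. Its energy is a Morse--Bott function (cf. \cite{Zil,Hin1}). The $m$-th critical manifold is the unit tangent bundle $SM$, with odd index $6m-3$, respectively $4m-3$. The circle acts on it by the $m$-th power of a free action. The quotient $G=SM/S^1$ is a complex quadric or a flag manifold, so $H^*(G;\Z)$ is free and lies in even degrees.

The Borel space of this critical manifold is a circle bundle over $G\times BS^1$ with Euler class $e-mu$, where $e\in H^2(G;\Z)$. Multiplication by this class is injective on $H^*(G;\Z)[u]$. By the Gysin sequence the Borel space has only even cohomology. It is simply connected because $SM$ is, so the negative bundle is orientable. By the Thom isomorphism each critical level contributes only in odd degrees. \hb

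\subsection{Morse inequalities and the mean index identity}

We use the standard iteration inequality (Theorem 10.1.2 of \cite{Lon}, applicable to closed geodesics by \cite{Liu}):
\begin{equation} m\hi-(n-1)\le i(c^m)\le i(c^m)+\nu(c^m)\le m\hi+(n-1). \label{2.4}\end{equation}
Since $b_j\neq0$ for infinitely many $j$, it forces $\hi>0$. With Lemma 2.2 it then shows that the Morse type numbers $M_j=\sum_mk_j(m)$ are bounded.

Let $Q_j\ge0$ be the sum over $m\in\N$ of the ranks over $\Q$ of the connecting maps
\begin{equation} \delta^j_m:H^j_{S^1}(\Lm^{m-1},\Lm^0)\longrightarrow H^{j+1}_{S^1}(\Lm^m,\Lm^{m-1}). \label{2.5}\end{equation}
The exact sequences of the triples give the Morse inequalities in the form
\begin{equation} M_j=b_j+Q_j+Q_{j-1},\qquad\mbox{that is,}\qquad Q_j=\sum_{l\le j}(-1)^{j-l}(M_l-b_l). \label{2.6}\end{equation}
The $Q_j$ are bounded, so averaging (\ref{2.6}) gives Rademacher's identity \cite{Rad1,Rad2}:
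\begin{equation} \frac1L\sum_{m=1}^L\chi(m)=\hi\,B,\qquad B=\frac1D\sum_{j=n}^{n+D-1}(-1)^jb_j\neq0. \label{2.7}\end{equation}
In particular $\hi\in\Q$.

\section{Morse indices of closed geodesics}

\subsection{Iteration formulae and the top degree}

Write $R(\theta)$ for the rotation of the plane by $\theta$, including $R(\pi)=-I$.

{\bf Lemma 3.1.} (Long \cite{Lon}, Theorems 1.8.10, 8.1.4--8.1.7 and 8.3.1) {\it The map $P_c\in{\rm Sp}(2n-2)$ can be deformed, keeping its eigenvalues on the unit circle and their geometric multiplicities, to a direct sum of basic normal forms of sizes $2$ and $4$. Let $R(2\pi\sg_1),\ldots,R(2\pi\sg_r)$, with $\sg_j\in(0,1)$, be the rotations among them. There are $\lambda\in\Z$ and a periodic function $\varphi:\N\to\Z$ such that
\begin{equation} i(c^m)=m\lambda+\sum_{j=1}^r\big(2\lceil m\sg_j\rceil-1\big)+\varphi(m),\qquad \hi=\lambda+2\sum_{j=1}^r\sg_j. \label{3.1}\end{equation}
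If all the summands are such rotations, then $\varphi=0$ and $\lambda$ is even.}

Thus $c$ is rational exactly when all $\sg_j$ are rational.

{\bf Lemma 3.2.} {\it If $j\ge m\hi+n-1$, then $k_j(m)=0$.}

{\bf Proof.} We use Hingston's theorem (Proposition 1 of \cite{Hin2}; Theorem 4.2 of \cite{Wan} for Finsler metrics). It concerns a closed geodesic $\gamma$ whose iterates are isolated and which is a strict local maximum of $E$ on its characteristic manifold. It says that there are infinitely many prime closed geodesics if
$$ i(\gamma^l)+\nu(\gamma^l)\le l\,\big(i(\gamma)+\nu(\gamma)\big)-(l-1)(n-1),\qquad\forall\,l\in\N. $$
Suppose $k_j(m)\ne0$. Then (\ref{2.4}) forces $j=i(c^m)+\nu(c^m)=m\hi+n-1$. So $\gamma=c^m$ is such a maximum by Lemma 2.1, and the displayed inequality is (\ref{2.4}) for $c^{ml}$. This contradicts the uniqueness of $c$. \hb

\subsection{Recurrence of the Morse inequalities}

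Fix $m_0\in\N$ with $m_0\hi\ge2n$. Fix $\epsilon\in(0,\frac1{2n})$ smaller than the distance from $m\sg_j$ to $\Z$ for every irrational $\sg_j$ and $1\le m\le m_0$. Call an integer $T>m_0$ {\bf recurrent} if:

(a) $T$ is a multiple of $L$, of the period of $\varphi$, and of the denominators of the rational $\sg_j$;

(b) $\Delta=T\hi$ is a multiple of $D$;

(c) each $T\sg_j$ is within $\epsilon$ of an integer $a_j$.

Since $\hi\in\Q$, recurrent integers exist by Dirichlet's approximation theorem. The integers $\Delta$ and $T\lambda+2\sum a_j$ differ by less than $1$, so they are equal. For $1\le m\le m_0$ we have
\begin{equation} \lceil(T+m)\sg_j\rceil=a_j+\lceil m\sg_j\rceil,\qquad \lfloor(T-m)\sg_j\rfloor=a_j-\lceil m\sg_j\rceil. \label{3.2}\end{equation}

{\bf Theorem 3.3.} {\it Let $T$ be recurrent and put $M'_l=\sum_{m\le T}k_{\Delta+l}(m)$. Then for $j\le n$,
\begin{equation} Q_{\Delta+j}-Q_j=\sum_{l>j}(-1)^{l-j}(b'_l-M'_l). \label{3.3}\end{equation}
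In particular,}
\begin{equation} Q_{\Delta+n-2}=Q_{n-2}-1. \label{3.4}\end{equation}

{\bf Proof.} We claim that $k_{\Delta+l}(T+m)=k_l(m)$ for all $m\in\N$ and $l\le n$. For $m\le m_0$, (\ref{3.1}) and (\ref{3.2}) give $i(c^{T+m})=\Delta+i(c^m)$, and Lemma 2.2 (ii) applies. For $m>m_0$, both sides vanish by (\ref{2.4}). Hence $M_{\Delta+l}=M_l+M'_l$ for $l\le n$, and (\ref{2.6}) yields
$$ Q_{\Delta+j}-Q_j=\sum_{l\le j}(-1)^{j-l}(M'_l-b'_l). $$
The same sum taken over all $l\in\Z$ is zero. Indeed $\Delta$ is even, so (\ref{2.7}) and (\ref{2.2}) give
$$ \sum_l(-1)^lM'_l=\sum_{m\le T}\chi(m)=\Delta B=\sum_{l=n}^{n+\Delta-1}(-1)^lb_l=\sum_l(-1)^lb'_l. $$
This proves (\ref{3.3}). By Lemma 3.2, $M'_l=0$ for $l\ge n-1$. So (\ref{3.4}) follows from (\ref{2.2}). \hb

\section{Rational and completely non-degenerate closed geodesics}

{\bf Lemma 4.1.} {\it The degrees $j$ with $M_j\neq0$ do not all have the same parity.}

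{\bf Proof.} By (\ref{3.4}), $Q_{n-2}\ge1$. By (\ref{2.6}), both $M_{n-2}$ and $M_{n-1}$ are then positive. \hb

{\bf Proof of Theorem 1.1.} If $c$ is completely non-degenerate, then Lemma 2.2 (i) shows that $M_j\ne0$ only for $j\equiv i(c)$. This contradicts Lemma 4.1.

Suppose $c$ is rational, and take $T$ and $\Delta$ from Theorem C. {\it This is the only place where that theorem is used.} By Lemma 3.2, $H^{\Delta+j}_{S^1}(\Lm^T,\Lm^0;\Q)=0$ for $j\ge n-1$. The exact sequence of $(\Lm,\Lm^T,\Lm^0)$ and Theorem C therefore give
$$ b_{\Delta+n-1}\le b_{n-1},\qquad b_{\Delta+j}=b_j\quad\mbox{for }j\ge n. $$
Repeated use of the equality gives $b_{D\Delta+n-1}=b_{\Delta+n-1}\le b_{n-1}$. This contradicts (\ref{2.2}). \hb

\section{On $4$-dimensional irreversible Finsler manifolds}

{\bf Proposition 5.1.} {\it If $n=4$, then $c$ is rational.}

{\bf Proof.} Suppose not. Since $\hi\in\Q$, at least two of the $\sg_j$ in (\ref{3.1}) are irrational, say $\sg_1$ and $\sg_2$. The normal form of $P_c$ has exactly one further summand $G\in{\rm Sp}(2)$, and $\nu(c^m)=\dim\ker(G^m-I)\le2$. By Lemma 2.1 (ii), each $X_m$ has homology in at most one degree.

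{\bf Step 1.} {\it $G$ is a rational rotation.}

Assume $\nu(c)>0$. Then $G$ is unipotent, so every $X_m$ is $X_1$ with trivial action. An iterate contributes to the Morse type numbers only if $i(c^m)\equiv i(c)$. So all contributions have the same parity, contrary to Lemma 4.1. Hence $\nu(c)=0$.

By Lemma 2.2 (i), contributions at the two ends of $[i(c^m),i(c^m)+\nu(c^m)]$ now have the parity of $i(c)$. By Lemma 4.1, some iterate must contribute in an interior degree. For this iterate $\nu(c^m)=2$ and $X_m$ has homology in degree $1$. Therefore $G=R(2\pi\sg_3)$ with $\sg_3\in(0,1)\cap\Q$. By Lemma 2.1 (iv), {\it every} degenerate iterate $c^m$ contributes only in degree $i(c^m)+1$.

{\bf Step 2.} {\it The contradiction.}

By Lemma 3.1, with $\lambda$ even,
$$ i(c^m)=m\lambda+\sum_{j=1}^3\big(2\lceil m\sg_j\rceil-1\big),\qquad i(c^m)+\nu(c^m)=m\lambda+\sum_{j=1}^3\big(2\lfloor m\sg_j\rfloor+1\big). $$
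All indices are odd, so $M_0=0$ and $Q_0=0$.

Let $T$ be recurrent. For $1\le m\le m_0$, (\ref{3.2}) gives
$$ i(c^{T-m})+\nu(c^{T-m})=\Delta-i(c^m)<\Delta. $$
For $m_0<m<T$ the left side is less than $\Delta$ by (\ref{2.4}). Finally,
$$ i(c^T)-\Delta=\sum_{j=1}^3\big(2\lceil T\sg_j\rceil-2T\sg_j-1\big)<1+1-1. $$
This integer is odd, so $i(c^T)\le\Delta-1$. By Step 1, the degenerate iterate $c^T$ contributes only in a degree at most $\Delta$.

Thus $M'_l=0$ for $l\ge1$. Now (\ref{3.3}) with $j=0$ gives $Q_\Delta=-b'_1-b'_3\le-1$, which is impossible. \hb

{\bf Proof of Theorem 1.2.} A single prime closed geodesic would be rational by Proposition 5.1. Theorem 1.1 excludes this. \hb

\section{On $4$-dimensional reversible Finsler manifolds}

In this section $n=4$, and we use nothing from Sections 3--5. Reversibility is needed only in the last paragraph. Fix a prime $p$ as in Lemma 2.2 (iii) with $p\,\hi\ge15$. Coefficients are in $\F_p$ unless stated otherwise.

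\subsection{A quantity which does not decrease under iteration}

For a power series $A=\sum a_jz^j$ and an even integer $q$, put
$$ [A]_q=\sum_{j<q}(-1)^{j+1}a_j,\qquad\mbox{so that}\qquad[(1+z)A]_q=a_{q-1}. $$
For $t\ge0$, let $P_t$ and $O_t$ be the Poincar\'e series of $H^*_{S^1}(\Lm^t,\Lm^0)$ and $H^*(\Lm^t,\Lm^0)$. Let $\chi_t=\sum_{m\le t}\chi(m)$.

Each $S^1\times_{\Z_m}Y_m$ is a mapping torus. So $O_t(-1)=0$, and by (\ref{2.4}) $O_t$ is a polynomial of degree at most $t\hi+4$. Hence
$$ w(t)=\chi_t+\Big[\frac{O_t}{1-z^2}\Big]_q $$
is the same for all even $q>t\hi+4$. The integer $w(t)$ depends only on $\lfloor t\rfloor$, and $w(0)=0$. Let $\kappa(t)$ be the dimension of the kernel of $u$ on $H^{\rm even}_{S^1}(\Lm^t,\Lm^0)$.

{\bf Lemma 6.1.} {\it For every even $q>t\hi+4$,}
\begin{equation} \chi_t+[P_t]_q=w(t/p),\qquad w(t)=w(t/p)+\kappa(t). \label{6.1}\end{equation}

{\bf Proof.} Let $K_t$ be the Poincar\'e series of the kernel of $u$ on $H^*_{S^1}(\Lm^t,\Lm^0)$. The Gysin sequence gives $\deg K_t<\deg O_t$ if $K_t\ne0$, and
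$$ O_t=(1-z^2)P_t+(z+z^2)K_t,\qquad\mbox{that is,}\qquad\frac{O_t}{1-z^2}=P_t+\frac{z}{1-z}K_t. $$
For $0\le a<q$, the number $[z^{a+1}/(1-z)]_q$ is $1$ if $a$ is even and $0$ if $a$ is odd. Therefore
$$ w(t)=\chi_t+[P_t]_q+\kappa(t). $$
In particular $[P_t]_q$ does not depend on the even $q>t\hi+4$. It remains to prove the first equality in (\ref{6.1}), and we may take $q$ large and $t\notin\Z$.

For any $S^1$-pair, the Borel space of $\Z_p$ is a circle bundle over that of $S^1$, with Euler class $pu=0$. So the $\Z_p$-equivariant Poincar\'e series is $1+z$ times the $S^1$-equivariant one. We use this twice.

Let $\Phi$ be the fixed set of $\Z_p$ in $\Lm^t$. The map $\gamma\mapsto\gamma^p$ identifies $\Lm^{t/p}$ with $\Phi$. Since $\Z_p$ acts trivially on $\Phi$, the $\Z_p$-equivariant series of $(\Phi,\Lm^0)$ is $O_{t/p}/(1-z)$. Its $S^1$-equivariant series is therefore $O_{t/p}/(1-z^2)$.

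Next, $\Lm^t$ retracts $\Z_p$-equivariantly onto a compact finite dimensional manifold of broken geodesics, whose number of segments is divisible by $p$. The action is free off the fixed set, so $H^*_{\Z_p}(\Lm^t,\Phi)$ vanishes in large degrees (cf. Chapter VII of \cite{Bre}). Hence $H^*_{S^1}(\Lm^t,\Phi)$ does too. The integral groups are finitely generated in each degree. By universal coefficients, the Euler characteristic of $H^*_{S^1}(\Lm^t,\Phi)$ equals the rational one, which is $\chi_t-\chi_{t/p}$.

For large $q$ the exact sequence of $(\Lm^t,\Phi,\Lm^0)$ now gives
$$ [P_t]_q=\Big[\frac{O_{t/p}}{1-z^2}\Big]_q-(\chi_t-\chi_{t/p})=w(t/p)-\chi_t. $$
This proves the lemma. \hb

{\bf Lemma 6.2.} {\it Let $s\ge0$ be an integer, and let $q$ be even with
\begin{equation} ps\,\hi+4<q<p(s+1)\,\hi-4. \label{6.2}\end{equation}
Then $w(s)\le Q_q$. Equality holds if $\kappa(m)=0$ for all integers $m$ with $ps<m<p(s+1)$.}

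{\bf Proof.} Put $a=ps$ and $a'=p(s+1)-1$. By (\ref{2.4}), the levels $m\le a$ have $k_j(m)=0$ for $j\ge q$, and the levels $m>a'$ have index greater than $q+1$. The levels $a<m\le a'$ are prime to $p$, so Lemma 2.2 (iii) applies to them.

Let $\rho_j$ be the sum over $a<m\le a'$ of the ranks over $\F_p$ of the maps $\delta^j_m$ in (\ref{2.5}). Exactness gives
\begin{equation} P_a+\sum_{a<m\le a'}\sum_jk_j(m)z^j=P_{a'}+(1+z)\sum_j\rho_jz^j. \label{6.3}\end{equation}
We apply $[\;\cdot\;]_q$ to both sides. By Lemma 6.1, $[P_a]_q=w(s)-\chi_a$, so the left side becomes $w(s)+[\sum M_jz^j]_q$.

In degrees below $q$, the coefficients of $P_{a'}$ are the $\F_p$-Betti numbers of $H^*_{S^1}(\Lm,\Lm^0)$. These equal $b_j+\tau_j+\tau_{j+1}$, where $\tau_j$ is the number of $p$-primary cyclic summands of $H^j_{S^1}(\Lm,\Lm^0;\Z)$. By Lemma 2.3, $\tau_0=\tau_q=0$. So the right side becomes $[\sum b_jz^j]_q+\rho_{q-1}$.

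By (\ref{2.6}) and $b_q=0$ we obtain
\begin{equation} w(s)+Q_{q-1}=\rho_{q-1}\le\sum_{a<m\le a'}k_q(m)=M_q=Q_q+Q_{q-1}. \label{6.4}\end{equation}
This is the inequality.

By Lemma 2.2 (iii), the image of $H^q_{S^1}(\Lm^m,\Lm^{m-1})$ in $H^q_{S^1}(\Lm^m,\Lm^0)$ lies in the kernel of $u$. If $\kappa(m)=0$, this image is zero, so $\delta^{q-1}_m$ is onto. If this holds for all $a<m\le a'$, then (\ref{6.4}) is an equality. \hb

\subsection{Proof of Theorem 1.3}

Since $p\,\hi\ge15$, every interval (\ref{6.2}) contains three consecutive even integers. The $Q_q$ are bounded, so $w$ is bounded above by Lemma 6.2. Choose an integer $s$ at which $w$ is maximal.

For $ps<m<p(s+1)$, Lemma 6.1 gives $w(m)=w(s)+\kappa(m)$, so $\kappa(m)=0$. By Lemma 6.2 there is an even $q>4$ with
$$ Q_q=Q_{q+2}=Q_{q+4}=w(s). $$
By (\ref{2.6}) this means
$$ M_{q+1}-M_{q+2}=b_{q+1},\qquad M_{q+3}-M_{q+4}=b_{q+3}. $$

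If $F$ is reversible, every $M_j$ is even by Lemma 2.1 (i). But by (\ref{2.3}), at least one of $b_{q+1}$ and $b_{q+3}$ is odd. This contradiction proves Theorem 1.3. \hb

\section{The irreversible case without Theorem C}

{\bf Proof of Theorem 1.4.} By Proposition 5.1, $c$ is rational. By (\ref{3.4}), $M_2\ge Q_2\ge1$. Let $s$ be the largest integer with $k_2(s)\neq0$, and assume that no triple $m_1<m_2\le m_3$ as in the theorem exists.

We first work over $\Q$. For each $m\le s$, the source or the target of $\delta^2_m$ is zero by our assumption. For $m>s$, the restriction $H^2_{S^1}(\Lm^m,\Lm^0)\to H^2_{S^1}(\Lm^{m-1},\Lm^0)$ is injective, and its cokernel has dimension ${\rm rank}\,\delta^2_m$. Since $b_2=0$, summing over $m$ gives
$$ Q_2=\dim H^2_{S^1}(\Lm^s,\Lm^0;\Q). $$

Let $T$ be recurrent. As $c$ is rational, every positive multiple of $T$ is recurrent too. In Section 6 choose $p>s$ with $p\,\hi>\Delta+15$. Then (\ref{6.2}) holds for some $q=l\Delta+2$ with $l\in\N$. Lemma 6.2 and (\ref{3.4}) give $w(s)\le Q_q=Q_2-1$.

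On the other hand $s<p$, so $w(s)=\kappa(s)$ by (\ref{6.1}), and $H^*_{S^1}(\Lm^s,\Lm^0;\F_p)$ is finite dimensional. Thus $\kappa(s)$ is the number of Jordan blocks of $u$ on its even part. Each homogeneous block meets degree $2$ in at most one dimension. Therefore
$$ w(s)\ge\dim H^2_{S^1}(\Lm^s,\Lm^0;\F_p)\ge Q_2, $$
a contradiction. \hb

{\bf Remark 7.1.} By (\ref{3.4}), a proof of Theorem 1.2 independent of Theorem C needs only the inequality $Q_{\Delta+2}\ge Q_2$ for one recurrent $T$. The argument above gives it when all the degree $2$ classes counted by $Q_2$ are present in a single sublevel. We do not know how to obtain it otherwise.

\end{document}
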